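# A short proof of the dip–ramp–plateau asymptotics for the elliptic Ginibre ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann, Byun and Oh determined the asymptotics of the dissipative spectral form factor of the complex elliptic Ginibre ensemble for all power scalings of time and non-Hermiticity. Their proof integrates three-term Bessel and Airy expansions twice, across four matched regions. We replace this by an energy identity, a virial identity and one leading-order comparison with Bessel's equation. The result is a pair of uniform estimates from which every scaling regime follows by substitution. Some clauses of the original theorems are false as printed. We prove the others as stated, and we disprove and correct the false ones.

## 1. Introduction and results

Let $G$ be an $N\times N$ matrix of independent centred complex Gaussians of variance $1/N$. For $\tau\in[0,1)$, let $z_1,\dots,z_N$ be the eigenvalues of
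$$\tfrac12\sqrt{1+\tau}\,(G+G^*)+\tfrac12\sqrt{1-\tau}\,(G-G^*).$$
For $t+is=Te^{i\theta}$ put $Z=\sum_j e^{i(t\operatorname{Re}z_j+s\operatorname{Im}z_j)}$. The dissipative spectral form factor $\mathbb E|Z|^2$ of Li, Prosen and Chan [8] is the sum of a disconnected and a connected part,
$$F^d=|\mathbb EZ|^2,\qquad F^c=\mathbb E|Z-\mathbb EZ|^2 .$$

### Previous results

For the GUE ($\tau=1$), Brézin and Hikami [2] expressed $F^c$ as an integral of the density of the Laguerre unitary ensemble. Okuyama [10] and Forrester [5] rederived and extended this identity, and [5] proves limit theorems for times of order $1$ and of order $N$. Sen, Kumar, Sarkar and Kulkarni [12] reduced the elliptic ensemble exactly to the GUE and proposed large-$N$ approximations.

To our knowledge, the only treatment of all scalings with error terms is that of Akemann, Byun and Oh [1, Theorems 2.1, 2.3, 2.5]. They extend the Bessel and Airy expansions of Laguerre polynomials due to Frenzen and Wong [6] to a third term. They then split the half-line into four regions, integrate twice in each, and match the constants of integration.

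### What is new

Our proof needs no Airy functions, no higher-order coefficients and no matching. A virial identity expresses $F^c$ through an explicit quadratic form in one Laguerre function and its derivative, plus one small integral. A leading-order approximation suffices for both terms. Beyond the turning point, positivity of the energy replaces asymptotic analysis.

We use only the determinantal structure of the ensemble, Laguerre's differential equation and textbook facts about Bessel functions. The finite-$N$ formulas and all the Laguerre asymptotics that we need are proved below. The uniform formula (1.2) and the corrections in Section 7 also appear to be new.

### The uniform estimates

Put
$$\eta=\frac{1+\tau}2\cos\theta+i\,\frac{1-\tau}2\sin\theta,\qquad r=|\eta|T,\qquad a=\frac{(1-\tau^2)T^2}{4N}.$$
Define
$$\begin{aligned}
\varphi(\sigma)&=\int_0^\sigma\sqrt{4-y^2}\,dy=\frac\sigma2\sqrt{4-\sigma^2}+2\arcsin\frac\sigma2&&(0\le\sigma\le2),\\
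\Phi(\sigma)&=2\int_2^\sigma\sqrt{y^2-4}\,dy=\sigma\sqrt{\sigma^2-4}-4\operatorname{arccosh}\frac\sigma2&&(\sigma\ge2),\\
B(\xi)&=\tfrac12\big(\xi^2J_0(\xi)^2+\xi^2J_1(\xi)^2-\xi J_0(\xi)J_1(\xi)\big),
\end{aligned}$$
and let $\Phi=0$ on $[0,2]$. For $r<2N$ write
$$p=\sqrt{4-r^2/N^2},\qquad \xi=N\varphi(r/N).$$

**Theorem 1.** *The following hold as $N\to\infty$, uniformly in $\tau$, $T$ and $\theta$.*

*(i) Fix $\delta>0$. For $0<r\le(2-\delta)N$,*
$$F^d=e^{-a}\,\frac{N^2}{r^3p}\Big(\xi J_1(\xi)^2+O(r/N^2)\Big),\tag{1.1}$$
$$F^c=N(1-e^{-a})+e^{-a}\Big(B(\xi)+O(r^2/N^2)\Big).\tag{1.2}$$

*(ii) For all $r\ge0$,*
$$\log(N-F^c)=-a-N\Phi(r/N)+O(\log(N+r)).\tag{1.3}$$
*For $r\ge2N$ the same formula holds for $\log F^d$. For $r\le2N$ we have $F^d\le N^2e^{-a}$.*

### The scaling regimes

As in [1], let $\tau=1-\kappa N^{-\alpha}$ and $T=N^\gamma\mathsf T$, where $\alpha,\gamma\ge0$, $\kappa,\mathsf T>0$ and $\theta$ are fixed, and $\cos\theta>0$ if $\alpha>0$. Strong, mesoscopic and weak non-Hermiticity mean $\alpha=0$, $0<\alpha<1$ and $\alpha\ge1$. Set $\gamma_H=\min\{\frac{1+\alpha}2,1\}$ and
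$$(A,\;b,\;\lambda)=\begin{cases}\big(\tfrac14(1-\tau^2)\mathsf T^2,\;\;|\eta|\mathsf T,\;\;0\big)&\text{if }\alpha=0,\\[2pt] \big(\tfrac12\kappa\mathsf T^2,\;\;\mathsf T\cos\theta,\;\;N^{-\alpha}\big)&\text{if }\alpha>0.\end{cases}$$
The next theorem is the three main theorems of [1], merged and corrected.

**Theorem 2.** *(Dip.) We have $F^d=N^{2-3\gamma}(P+O(R))$, with $P$ and $R$ as follows.*

| | Range | $P$ | $R$ |
|---|---|---|---|
| D1 | $\gamma=0$ | $J_1(2b)^2/b^2$ | $\lambda+N^{-1-\alpha}+N^{-2}$ |
| D2 | $0<\gamma<\gamma_H$ | $\dfrac{1-\sin2\xi}{2\pi b^3}$ | $\lambda+N^{-\gamma}+N^{2\gamma-2\gamma_H}$ |
| D3 | $\gamma=\gamma_H<1$ | $e^{-A}\,\dfrac{1-\sin2\xi}{2\pi b^3}$ | $\lambda+N^{-\gamma}+N^{\alpha-1}$ |
| D4 | $\gamma=1\le\alpha,\ b<2$ | $e^{-AN^{1-\alpha}}\dfrac{1-\sin2\xi}{\pi b^3\sqrt{4-b^2}}$ | $N^{-1}$ |

*The phase satisfies*
$$2\xi=4bN^\gamma+O(\lambda N^\gamma+N^{3\gamma-2})\ \text{ in D2 and D3},\qquad 2\xi=2N\varphi(b)+O(N^{1-\alpha})\ \text{ in D4}.\tag{1.4}$$

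*(Ramp.) We have $F^c=N^{\max\{\gamma,2\gamma-\alpha\}}(P+O(R))$, with $P$ and $R$ as follows.*

| | Range | $P$ | $R$ |
|---|---|---|---|
| C1 | $\gamma=0$ | $B(2b)+A\,\mathbf 1_{\alpha=0}$ | $\lambda+N^{-1-\alpha}+N^{-2}$ |
| C2 | $0<\gamma<\min\{\alpha,1\}$ | $2b/\pi$ | $N^{\gamma-\alpha}+N^{-2\gamma}+N^{2\gamma-2}$ |
| C3 | $0<\gamma=\alpha<1$ | $2b/\pi+A$ | $N^{-\alpha}+N^{\alpha-1}$ |
| C4 | $\alpha<\gamma<\gamma_H$ | $A$ | $\lambda+N^{\alpha-\gamma}+N^{2\gamma-1-\alpha}$ |
| C5 | $\gamma=\gamma_H<1$ | $1-e^{-A}$ | $\lambda+N^{\gamma-1}$ |
| C6 | $\gamma=1\le\alpha,\ b<2$ | $1-e^{-AN^{1-\alpha}}(1-\varphi(b)/\pi)$ | $N^{-1}$ |

*(Plateau.) We have $F^c=N-\exp(-\Lambda+O(R))$, with $\Lambda$ and $R$ as follows.*

| | Range | $\Lambda$ | $R$ |
|---|---|---|---|
| P1 | $\gamma_H<\gamma<1$, or $\gamma=1>\alpha$ and $b<2$ | $AN^{2\gamma-1-\alpha}$ | $\log N+\lambda N^{2\gamma-1-\alpha}$ |
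| P2 | $\gamma=1,\ b>2$ | $AN^{1-\alpha}+N\Phi(b)$ | $\log N+\lambda N$ |
| P3 | $\gamma>1$ | $AN^{2\gamma-1-\alpha}+b^2N^{2\gamma-1}$ | $N\log N+\lambda N^{2\gamma-1}$ |

*In P2 and P3, also $F^d=\exp(-\Lambda+O(R))$. In P1 this holds as an upper bound for every $\mathsf T$, and as an equality for almost every $\mathsf T$.*

Comparing the two prefactors gives the dip time $N^{\min\{(2+\alpha)/5,\,1/2\}}$. The plateau begins at time $N^{\gamma_H}$.

Sections 2–6 contain the whole proof. Section 7 shows that nothing in [1] has been lost: each clause of its three theorems either follows from our estimates or is false.

## 2. Exact formulas

Let
$$g(x)=e^{-x/2}L^{(1)}_{N-1}(x)=e^{-x/2}\sum_{n=0}^{N-1}\binom N{n+1}\frac{(-x)^n}{n!}.$$
The following lemma combines known results [2, 12]. Its proof is a variant of Okuyama's commutator computation [10].

**Lemma 3.** *There is a function $\Psi$, equal to $e^{-x}$ times a polynomial, such that $\Psi(0)=N$, $\Psi''=g^2$ and*
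$$F^d=e^{-a}g(x)^2,\qquad F^c=N-e^{-a}\Psi(x),\qquad x=r^2/N.\tag{2.1}$$

*Proof.* Let $\mu$ be the centred Gaussian law on $\mathbb C$ with $\int|z|^2d\mu=1$ and $\int z^2d\mu=\tau$, and let $P_j$ be its orthonormal polynomials. The points $\sqrt Nz_j$ are determinantal with kernel $\sum_{j<N}P_j(z)\overline{P_j(z')}$ with respect to $\mu$ [3, §2.3]. Put
$$\ell=\frac{t\operatorname{Re}z+s\operatorname{Im}z}{\sqrt N},\qquad M_{jk}=\int e^{i\ell}P_j\overline{P_k}\,d\mu.$$
The one- and two-point functions give
$$\mathbb EZ=\sum_{j<N}M_{jj},\qquad F^c=N-\sum_{j,k<N}|M_{jk}|^2 .$$

Let $\beta=i\int\ell z\,d\mu=i\eta T/\sqrt N$. Then $|\beta|^2=x$ and $\int\ell^2d\mu=a+x$. The Gaussian formula $\mathbb Ee^Y=e^{\mathbb EY^2/2}$ gives
$$\int e^{i\ell}\,e^{wz-\tau w^2/2}\,e^{w'\bar z-\tau w'^2/2}\,d\mu=e^{-a/2}D,\qquad D:=e^{-|\beta|^2/2+ww'+\beta w-\bar\beta w'}.$$
At $T=0$ the right side is $e^{ww'}$, which shows that $e^{wz-\tau w^2/2}=\sum_jP_j(z)w^j/\sqrt{j!}$. Hence $M_{jk}=e^{-a/2}D_{jk}$, where $D=\sum D_{jk}w^jw'^k/\sqrt{j!\,k!}$. Explicitly,
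$$D_{jk}=e^{-x/2}\sqrt{j!\,k!}\sum_{l\le\min(j,k)}\frac{\beta^{j-l}(-\bar\beta)^{k-l}}{l!\,(j-l)!\,(k-l)!}.$$
From this and $\sum_{j<N}\binom jn=\binom N{n+1}$ we read off
$$\sum_{j<N}D_{jj}=g,\qquad\sqrt N\,D_{N,N-1}=\beta g,\qquad\sqrt N\,D_{N-1,N}=-\bar\beta g.$$
So (2.1) holds with $\Psi=\sum_{j,k<N}|D_{jk}|^2$. This is $e^{-x}$ times a polynomial in $x$, and $\Psi(0)=N$.

Let $\partial,\bar\partial$ be the Wirtinger derivatives in $\beta$. We have
$$\partial D=(w-\tfrac12\bar\beta)D=(\partial_{w'}+\tfrac12\bar\beta)D,\qquad \bar\partial D=(-\partial_w+\tfrac12\beta)D=(-w'-\tfrac12\beta)D.$$
Take coefficients, using first the expressions in $w$ and then those in $w'$. This gives
$$\begin{aligned}
\partial|D_{jk}|^2&=\sqrt j\,D_{j-1,k}\overline{D_{jk}}-\sqrt{j+1}\,D_{jk}\overline{D_{j+1,k}},\\
\partial\big(D_{N-1,k}\overline{D_{Nk}}\big)&=\sqrt{k+1}\,D_{N-1,k+1}\overline{D_{Nk}}-\sqrt k\,D_{N-1,k}\overline{D_{N,k-1}}.
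\end{aligned}$$
The first line telescopes in $j$ and the second in $k$. Therefore
$$\bar\beta^2\Psi''=\partial^2\Psi=-\sqrt N\,\partial\sum_{k<N}D_{N-1,k}\overline{D_{Nk}}=-N\,D_{N-1,N}\overline{D_{N,N-1}}=\bar\beta^2g^2.\qquad\square$$

## 3. The energy and virial identities

Put $u=xg$. Laguerre's equation $xL''+(2-x)L'+(N-1)L=0$ becomes
$$u''+qu=0,\qquad q=\frac Nx-\frac14,\qquad u(0)=0,\quad u'(0)=N.\tag{3.1}$$

**Lemma 4.** *The energy $E=u'^2+qu^2$ satisfies*
$$E=-N\Psi'=N\int_x^\infty g^2>0,\tag{3.2}$$
$$N(N-\Psi)=2xE-uu'+\frac12\int_0^xu^2 .\tag{3.3}$$

*Proof.* We have $E'=q'u^2=-Ng^2=-N\Psi''$, and both $E$ and $\Psi'$ vanish at infinity. This proves (3.2). Both sides of (3.3) vanish at $0$, and the derivative of the right side is
$$2E-\frac{2N}xu^2-(u'^2-qu^2)+\frac12u^2=E=-N\Psi'.\qquad\square$$

Now write $x=r^2/N$ and $u(x)=\sqrt r\,v(r)$. Then $u'(x)=\frac N{2\sqrt r}\big(v'+\frac v{2r}\big)$ and $q=\frac{N^2p^2}{4r^2}$. For $r<2N$, equations (3.1) and (3.3) become
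$$v''+\Big(p^2-\frac3{4r^2}\Big)v=0,\qquad v\sim r^{3/2}\quad(r\to0),\tag{3.4}$$
$$N-\Psi=\frac r2\Big[v'^2+\Big(p^2-\frac1{4r^2}\Big)v^2\Big]+\frac1{N^2}\int_0^ry^2v(y)^2\,dy.\tag{3.5}$$

## 4. Proof of Theorem 1(i)

### Bessel functions

A dot denotes $d/d\xi$, and $m=m(\xi)=\min\{\xi,1\}$. We use the following standard facts [9, Ch. 10]. The functions $U=\sqrt\xi\,J_1(\xi)$ and $V=\sqrt\xi\,Y_1(\xi)$ solve
$$\ddot y+\Big(1-\frac3{4\xi^2}\Big)y=0,\tag{4.1}$$
and $U\dot V-\dot UV=2/\pi$. At $0$ we have $U\sim\frac12\xi^{3/2}$ and $V\sim-\frac2\pi\xi^{-1/2}$. For all $\xi>0$,
$$|U|+m|\dot U|\le Cm^{3/2},\qquad|V|+m|\dot V|\le Cm^{-1/2},\tag{4.2}$$
$$U=\sqrt{\tfrac2\pi}\cos\big(\xi-\tfrac{3\pi}4\big)+O(1/\xi),\qquad\dot U=-\sqrt{\tfrac2\pi}\sin\big(\xi-\tfrac{3\pi}4\big)+O(1/\xi).\tag{4.3}$$
Since $\dot J_1=J_0-J_1/\xi$, we have
$$B(\xi)=\frac\xi2\Big[\dot U^2+\Big(1-\frac1{4\xi^2}\Big)U^2\Big].\tag{4.4}$$
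The function $\dot U^2+(1-\frac3{4\xi^2})U^2$ tends to $2/\pi$ at infinity and has derivative $\frac32\xi^{-3}U^2$. It therefore equals $2/\pi+O(\xi^{-2})$. Hence, for all $\xi>0$,
$$U^2=\frac{1-\sin2\xi}\pi+O(1/\xi),\qquad B(\xi)=\frac\xi\pi+O(1/\xi).\tag{4.5}$$

### The comparison

Let $0<r\le(2-\delta)N$. Constants may depend on $\delta$, and primes denote $d/dr$. We have $\xi'=p\asymp1$, $\xi\asymp r$, $p'=O(r/N^2)$ and $p''=O(N^{-2})$. Since $(\xi-rp)'=-rp'$, we also have
$$\xi-rp=\frac1{N^2}\int_0^r\frac{y^2}{p(y)}\,dy=O(r^3/N^2).\tag{4.6}$$

The next lemma is the leading term of the classical Bessel approximation [4, 6]. We prove it by the usual Liouville transformation [11].

**Lemma 5.** *Define $W$ by $v=p^{-1/2}W(\xi)$. For large $N$,*
$$|W-U|+m|\dot W-\dot U|\le Cm^{3/2}\,r/N^2 .$$

*Proof.* Since $v''=p^{3/2}\ddot W+(p^{-1/2})''W$, equation (3.4) becomes
$$\ddot W+\Big(1-\frac3{4\xi^2}\Big)W=\varepsilon W,\qquad\varepsilon=\frac34\Big(\frac1{r^2p^2}-\frac1{\xi^2}\Big)-p^{-3/2}(p^{-1/2})''.$$
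By (4.6), $\varepsilon=O(N^{-2})$ uniformly. Also $W\sim\frac12\xi^{3/2}$ at $0$. It follows that
$$W(\xi)-U(\xi)=\frac\pi2\int_0^\xi\big[V(\xi)U(\zeta)-U(\xi)V(\zeta)\big]\varepsilon(\zeta)W(\zeta)\,d\zeta,$$
because the difference of the two sides solves (4.1) and is $o(\xi^{3/2})$ at $0$.

Let $K$ be the supremum of $|W|/m^{3/2}$ over our range; it is finite. Applying (4.2) to the integral and to its derivative gives
$$|W-U|+m|\dot W-\dot U|\le CK\,m^{3/2}\,\xi/N^2.$$
As $\xi\le\pi N$, this implies $K\le C+CK/N$. So $K$ is bounded for large $N$. $\square$

In particular, $W$ and $\dot W$ are bounded, and $W^2-U^2=O(m^3r/N^2)$. Since $g^2=N^2W^2/(r^3p)$, this proves (1.1).

For (1.2) we evaluate the two terms of (3.5). We have
$$v'=\sqrt p\,\Big(\dot W-\frac{p'}{2p^2}W\Big)=\sqrt p\,\big(\dot U+O(r/N^2)\big),\qquad \frac1{r^2p^2}=\frac1{\xi^2}+O(N^{-2}).$$
By (4.4), the first term of (3.5) is therefore
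$$\frac{rp}2\Big[\dot U^2+\Big(1-\frac1{4\xi^2}\Big)U^2+O(r/N^2)\Big]=\frac{rp}\xi B(\xi)+O(r^2/N^2).$$

Since $r/N^2\le4/r$, Lemma 5 and (4.5) give $W^2=(1-\sin2\xi)/\pi+O(1/r)$. The second term of (3.5) is therefore
$$\frac1{\pi N^2}\int_0^r\frac{y^2}{p(y)}\big(1-\sin2\xi(y)\big)\,dy+O(r^2/N^2)=\frac{\xi-rp}\pi+O(r^2/N^2).$$
Here we used (4.6) and one integration by parts: the function $y^2/p(y)^2$ increases from $0$, so $\big|\int_0^r(y^2/p^2)\sin(2\xi)\,\xi'\,dy\big|\le r^2/p(r)^2$.

Adding the two terms gives
$$N-\Psi=B(\xi)+(\xi-rp)\Big(\frac1\pi-\frac{B(\xi)}\xi\Big)+O(r^2/N^2).$$
The factor $1/\pi-B(\xi)/\xi$ is $O(\min\{1,\xi^{-2}\})$, so the middle term is $O(r^2/N^2)$ by (4.6). With (2.1), this proves (1.2). $\square$

## 5. Proof of Theorem 1(ii)

We return to the variable $x=r^2/N$. On $(0,4N]$ we have $q\ge0$, so $u'^2\le E\le E(0+)=N^2$. Hence $|g|\le N$ there, which is the bound $F^d\le N^2e^{-a}$. In particular $|u(4N)|\le4N^2$.

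For $x\ge4N$ put
$$I(x)=2\int_{4N}^x\sqrt{-q}=N\Phi\big(\sqrt{x/N}\big).$$
Positivity of the energy says that $|u'|>\sqrt{-q}\,|u|$ on $[4N,\infty)$. So $u'$ never vanishes there, and $u$ tends monotonically to $0$. Thus $|u|'=-|u'|<-\sqrt{-q}\,|u|$, which means that *$u^2e^I$ is decreasing*.

Its limit at infinity is explicit. As $x\to\infty$ and $\sigma\to\infty$,
$$|u(x)|\sim\frac{x^Ne^{-x/2}}{(N-1)!},\qquad\Phi(\sigma)=\sigma^2-4\log\sigma-2+o(1).\tag{5.1}$$
So the limit is $(N^{N+1}e^{-N}/N!)^2$. This is at least $e^{-2}$, because $N!\le eN^{N+1/2}e^{-N}$. We conclude that
$$e^{-2}\le x^2g(x)^2e^{I(x)}\le16N^4\qquad(x\ge4N).\tag{5.2}$$
This proves the assertion about $\log F^d$.

It remains to estimate $\Psi(x)=\int_0^\infty y\,g(x+y)^2dy$. The derivative $I'$ is increasing and at most $1$. So for $x\ge4N$ and $y\ge0$,
$$I(x)+I(4N+y)\le I(x+y)\le I(x)+y.$$
Combining this with (5.2) gives
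$$e^{-2-y}(x+y)^{-2}\le e^{I(x)}g(x+y)^2\le16e^2N^4g(4N+y)^2 .$$
Multiply by $y$ and integrate. Since $\Psi$ is decreasing, $\Psi(4N)\le N$, and we get
$$c\,x^{-2}\le e^{I(x)}\Psi(x)\le16e^2N^5\qquad(x\ge4N)$$
with an absolute constant $c>0$. For $x\le4N$, monotonicity gives $c(4N)^{-2}\le\Psi(x)\le N$. With (2.1), these bounds prove (1.3). $\square$

## 6. Proof of Theorem 2

The definitions give
$$a=AN^{2\gamma-1-\alpha}\big(1-\tfrac12\kappa\lambda\big),\qquad r=bN^\gamma\big(1-\tfrac12\kappa\lambda+O(\lambda^2)\big).\tag{6.1}$$
For $r\le(2-\delta)N$, Taylor's formula gives
$$p=2+O(r^2/N^2),\qquad\xi=2r-\frac{r^3}{12N^2}+O(r^5/N^4).\tag{6.2}$$
These formulas and $\xi=N\varphi(r/N)$ imply (1.4). The estimates in the first three steps below are locally uniform in $\mathsf T$.

**The case $\gamma=0$.** Here $\xi=2b+O(\lambda+N^{-2})$ and $e^{-a}=1+O(N^{-1-\alpha})$. The term $N(1-e^{-a})$ is $A+O(N^{-1})$ if $\alpha=0$, and $O(\lambda)$ otherwise. So (1.1) and (1.2) give D1 and C1.

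**The other rows of the dip and the ramp.** By Theorem 1(i) and (4.5),
$$F^d=\frac{e^{-a}N^2}{\pi r^3p}\big(1-\sin2\xi+O(N^{-\gamma})\big),\qquad F^c=N(1-e^{-a})+e^{-a}\Big(\frac\xi\pi+O(N^{-\gamma}+N^{2\gamma-2})\Big).$$

If $\gamma<\gamma_H$, then $a\to0$ and $e^{-a}=1+O(a)$. The first formula gives D2, and the second becomes
$$F^c=AN^{2\gamma-\alpha}\big(1+O(\lambda+a)\big)+\frac{2b}\pi N^\gamma\big(1+O(\lambda+a+N^{-2\gamma}+N^{2\gamma-2})\big).$$
This gives C2, C3 and C4 for $\gamma<\alpha$, $\gamma=\alpha$ and $\gamma>\alpha$ respectively.

If $\gamma=\gamma_H<1$, then $e^{-a}=e^{-A}+O(\lambda)$, $p=2+O(N^{\alpha-1})$ and $\xi=O(N^\gamma)$. This gives D3 and C5.

If $\gamma=1\le\alpha$ and $b<2$, then $e^{-a}$, $p$ and $\xi/N$ equal $e^{-AN^{1-\alpha}}$, $\sqrt{4-b^2}$ and $\varphi(b)$, up to errors $O(N^{-1})$. This gives D4 and C6.

**The plateau.** Insert (6.1) into Theorem 1(ii). In P1, $\Phi(r/N)=0$ for large $N$. In P2, $\Phi(r/N)=\Phi(b)+O(\lambda)$. In P3, (5.1) gives
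$$N\Phi(r/N)=b^2N^{2\gamma-1}-4(\gamma-1)N\log N+O(N+\lambda N^{2\gamma-1}).\tag{6.3}$$
This proves all the plateau assertions except the lower bound for $F^d$ in P1.

**The lower bound in P1.** Let $\mathsf T$ range over a compact interval of admissible values. Then $\xi\asymp N^\gamma$ and $d\xi/d\mathsf T\asymp N^\gamma$. By Lemma 5 and (4.3), for large $N$ the inequality $|W|<N^{-2}$ forces $|\cos(\xi-3\pi/4)|\le\frac12$. This confines $\xi$ to $O(N^\gamma)$ intervals, on each of which $|\dot W|\ge\frac12$. So the set of $\mathsf T$ with $|W|<N^{-2}$ has measure $O(N^{-2})$.

By the Borel–Cantelli lemma, for almost every $\mathsf T$ we have $|W|\ge N^{-2}$ for all large $N$. Then $e^aF^d=N^2W^2/(r^3p)\ge cN^{-5}$, as required. $\square$

## 7. Comparison with the printed statements

This section is not used in the proofs above. It checks the clauses of [1, Theorems 2.1, 2.3, 2.5] one by one. The symbols $\epsilon_i$ and $\mathsf e_i$ are those of [1], and our $b$ is its $|\eta\mathsf T|$ or $\mathsf t$. A clause *fails* if it is false for some $\mathsf T$.

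To disprove a clause, we may choose $\mathsf T$ depending on $N$, provided we can do so inside every subinterval of some fixed interval. Indeed, suppose a bound holds for each $\mathsf T$ in that interval. The sets on which it holds with constant $n$ for all $N\ge n$ are closed and cover the interval. By Baire's theorem one of them contains a subinterval, and there the bound is uniform.

### The ramp

Rows C1–C5 are exactly the printed statements, with the printed exponents $\epsilon_2,\epsilon_4,\epsilon_6$.

In the range of C6, [1] has $1-e^{-AN^{1-\alpha}}+\varphi(b)/\pi$, with error $O(N^{-1})$. This differs from C6 by a quantity of exact order $N^{1-\alpha}$. So it holds for $\alpha\ge2$ and fails for $1\le\alpha<2$. For $\alpha=1$ and $b$ near $2$ it would even give $F^c>N$. Row C6 agrees with the approximation in [12].

### The plateau

For $\alpha>0$, the terms of P2 and P3 that contain $A$ can be absorbed into $R$. Then P1–P3 give the printed statements, with the printed errors $\mathsf e_1,\mathsf e_2,\mathsf e_3$, apart from three cases.

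1. In P1 with $\alpha>0$ and $\gamma>\alpha+\frac12$, the printed error $O(\log N)$ fails. By (6.1), it misses the term $\frac12\kappa AN^{2\gamma-1-2\alpha}$.
2. In P3 with $0<\alpha<1$ and $\gamma\le1+\frac\alpha2$, the printed error $O(N^{2\gamma-1-\alpha})$ fails. It misses the term of order $N\log N$ in (6.3).
3. In P1, the lower bound for $F^d$ cannot hold for every $\mathsf T$. By Lemma 5 and (4.3), $W$ changes sign in any given interval of $\mathsf T$ once $N$ is large, and $F^d$ vanishes where $W$ does.

### The dip

The printed error is $O(N^{-\epsilon})$, where $\epsilon$ is

- $\epsilon_1=\max\{2-3\gamma,2\gamma\}$ if $\alpha=0$;
- $\epsilon_3=\alpha-\gamma$ for $\gamma<\alpha$, and $\epsilon_3=\alpha$ for $\gamma\ge\alpha$, if $0<\alpha<1$;
- $\epsilon_5=\min\{2-3\gamma,2\gamma,\alpha-\gamma\}$ if $\alpha\ge1$.

**The endpoints.** For $\gamma=0<\alpha$, the printed statement follows from D1. For $\gamma=\alpha=0$, the factor $e^{-A/N}$ in (1.1) shows that the correct exponent is $1$ rather than $2$ whenever $J_1(2b)\ne0$. For $\gamma=1\le\alpha$ we have $\epsilon_5=-1$, so the printed statement says only that $F^d=O(1)$. This follows from D4.

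For $0<\gamma<1$ we use one more term of the standard expansion of $J_1$ [9, (10.17.3)]:
$$\pi\xi J_1(\xi)^2=1-\sin\Big(2\xi+\frac3{4\xi}\Big)+O(\xi^{-2}).$$
Let $a_0=A$ if $\gamma=\gamma_H$, and $a_0=0$ if $\gamma<\gamma_H$. Then (1.1) gives
$$2\pi b^3e^{a_0}N^{3\gamma-2}F^d=Q\Big(1-\sin\Big(2\xi+\frac3{4\xi}\Big)\Big)+o(N^{-\gamma}),\qquad Q=e^{a_0-a}\,\frac2p\Big(\frac{bN^\gamma}r\Big)^3.\tag{7.1}$$

**The range $0<\alpha\le\gamma\le\gamma_H<1$.** The printed phase $4bN^\gamma+O(N^{\gamma-\alpha})$ is arbitrary modulo $2\pi$. So the printed statement says only that (7.1) is at most $2+O(N^{-\alpha})$.

If $\gamma<\gamma_H$, this holds, because $r^2/N^2=o(a)$ implies $2e^{-a}/p\le1$ for large $N$. If $\gamma=\gamma_H$, then
$$Q=1+\big(\tfrac18b^2+o(1)\big)N^{\alpha-1}+O(N^{-\alpha}).$$
So the statement holds for $\alpha\le\frac12$. It fails for $\alpha>\frac12$, as we see by choosing $\mathsf T$ to make the sine equal to $-1$.

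**The ranges $\alpha=0<\gamma\le\frac12$ and $0<\gamma<\min\{\alpha,1\}$.** Here the printed phase is $4bN^\gamma$. Rows D2 and D3 together with (1.4) give the printed formula with exponent
$$\epsilon^*=\begin{cases}\min\{\gamma,1-2\gamma\}&\text{if }\alpha=0,\ \gamma<\frac12,\\ \frac12&\text{if }\alpha=0,\ \gamma=\frac12,\\ \min\{\gamma,2-3\gamma,\alpha-\gamma\}&\text{if }\alpha>0.\end{cases}$$
The printed exponent either equals $\epsilon^*$ or exceeds $\max\{\epsilon^*,0\}$. We show that it fails in the second case.

Choose $\mathsf T$ with $4bN^\gamma\in2\pi\mathbb Z$. The printed value of (7.1) is then $1$. The true value is $Q(1-\sin\Delta)+o(N^{-\gamma})$, where
$$\Delta=\frac3{4\xi}+(2\xi-4r)+(4r-4bN^\gamma).$$
By (6.1) and (6.2), these three terms equal
$$\frac3{8b}N^{-\gamma},\qquad-\frac{b^3}6N^{3\gamma-2},\qquad-2\kappa b\lambda N^\gamma,$$
each up to a factor $1+o(1)$. On an interval of sufficiently large values of $b$ they cannot cancel, so $|\Delta|\asymp N^{-\gamma}+N^{3\gamma-2}+\lambda N^\gamma$.

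If $\alpha=0$ and $\gamma<\frac12$, then $\Delta>0$ and $Q-1\sim-AN^{2\gamma-1}$, so the two deviations from $1$ have the same sign. In all other cases $Q-1=o(\min\{1,|\Delta|\})$. Hence the error has exact order $N^{-\epsilon^*}$ when $\epsilon^*>0$.

If $\epsilon^*\le0$, then $\gamma\ge\frac23$. Now $\Delta$ changes by $o(1)$ between consecutive choices of $\mathsf T$, and by at least a positive constant across any fixed subinterval. So we can keep $\sin\Delta$ away from $0$, and the error does not tend to $0$. This is why Theorem 2 keeps the exact phase $2\xi$, with which the error tends to $0$ in every row D1–D4.
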